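\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lo}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of reducibility on $\R^d$]{A short proof of reducibility for the quasiperiodically forced harmonic oscillator on $\R^d$}
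\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\'ebert and Paturel that, for small $\eps$ and most $\om\in\R^n$, the equation
$$i\partial_tu+(-\Delta+|x|^2)u+\eps V(\om t,x)u=0,\quad x\in\R^d,$$
is conjugate to an autonomous one. The KAM iteration is run at the level of $L^2$ only. The Sobolev estimates for the conjugacy are obtained afterwards, by elliptic regularity. The proof also requires less regularity of $V$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This paper is concerned with the Schr\"odinger equation
\begin{equation}\label{LS}
i\partial_tu+Tu+\eps V(\om t,x)u=0,\qquad T=-\Delta+|x|^2,\quad x\in\R^d.
\end{equation}
The potential $V(\vp,x)$ is real and depends analytically on $\vp\in\T^n$. The frequency $\om$ ranges over a bounded Borel set $\D\subset\R^n$, for instance $[0,2\pi)^n$. The problem is to remove the time dependence by a quasiperiodic change of unknown.

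In dimension one, KAM methods were applied to this problem by Combescure \cite{C}, Wang \cite{W} and Gr\'ebert--Thomann \cite{GT}, and to superquadratic oscillators by Bambusi--Graffi \cite{BG}. Eliasson--Kuksin \cite{EK} treated the torus in any dimension. For \eqref{LS} with $d\ge2$ the multiplicities of the eigenvalues are unbounded, and reducibility is due to Gr\'ebert and Paturel \cite{GP}. Their scheme was extended to potentials which are only differentiable in time \cite{LW1} and to bounded potentials with logarithmic decay \cite{LW2}. Quadratic perturbations are handled by a different method in \cite{BGMR}. Our purpose is to give a simpler proof of the main theorem of \cite{GP}.

\medskip

Let us fix the notation. The eigenvalues of $T$ are $j=d,d+2,d+4,\dots$, and the letters $j,l$ always denote such numbers. The eigenspace $E_j$ has dimension at most $j^{d-1}$, and $P_j$ is the orthogonal projection onto it. For $r\in\R$, the space $\Hs^r$ is defined by the norm
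$$\|u\|_r^2=\sum_j j^r\|P_ju\|_{L^2}^2 .$$
These spaces form an interpolation scale. An operator $W$ is \emph{block diagonal} if $P_jWP_l=0$ for $j\ne l$; its norm on every $\Hs^r$ is then $\sup_j\|P_jWP_j\|$. We write $\T^n_\sigma$ for the strip $|\Im\vp|<\sigma$, and $[V]$ for the mean of $V$ over $\T^n$. A \emph{solution} of \eqref{LS} is understood to lie in $C(\R;\Hs^1)\cap C^1(\R;\Hs^{-1})$.

\begin{theorem}\label{thm:LS}
Let $s\ge0$ and $s>d/2-2$. There are $\beta>0$ and $\delta_0>0$, depending only on $s$ and $d$, with the following property. Let $V:\T^n_\sigma\to\Hs^s$ be analytic, and real valued for real $\vp$. Let $0<\delta\le\delta_0$. Then for all sufficiently small $\eps>0$ there is a Borel set $\D_\eps\subset\D$ with
$$\meas(\D\setminus\D_\eps)\le\eps^\delta,$$
and for each $\om\in\D_\eps$ there are operators $\Psi(\vp)$ and $W$ such that:
\begin{itemize}
\item[(i)] For $0\le s'\le s+1$, $\Psi(\vp)$ is an isomorphism of $\Hs^{s'}$, analytic in $\vp\in\T^n_{\sigma/2}$, and
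\begin{equation}\label{estPsi}
\|\Psi(\vp)^{\pm1}-\Id\|_{\Lo(\Hs^{s'},\Hs^{s'+2\beta})}\le\eps^{1-\delta/\delta_0}.
\end{equation}
For real $\vp$ it is unitary on $L^2(\R^d)$.
\item[(ii)] $W$ is Hermitian, block diagonal, bounded on every $\Hs^r$, and
\begin{equation}\label{estW}
\Big\|W-\sum_jP_j[V]P_j\Big\|_{\Lo(\Hs^r)}\le\eps^{1/2}.
\end{equation}
\item[(iii)] $u$ solves \eqref{LS} if and only if $v(t)=\Psi(\om t)u(t)$ solves
$$i\partial_tv+Tv+\eps Wv=0 .$$
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.2]{GP}, where $s\ge0$ if $d=1$, $s>2(d-2)$ if $d\ge2$, and $s'\le\max(1,s)$. The size of $\beta$ is discussed in Remark \ref{rem:beta}. The usual dynamical consequences follow.

\begin{corollary}\label{cor}
Let $\eps$ and $\om\in\D_\eps$ be as in Theorem \ref{thm:LS}. For $1\le s'\le s+1$ and $u_0\in\Hs^{s'}$, equation \eqref{LS} has a unique solution with $u(0)=u_0$. It is almost periodic in $\Hs^{s'}$, and
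$$\big|\,\|u(t)\|_{s'}-\|u_0\|_{s'}\big|\le3\eps^{1-\delta/\delta_0}\|u_0\|_{s'},\qquad t\in\R.$$
The Floquet operator $K=i\om\cdot\nabla_\vp+T+\eps V$ on $L^2(\T^n\times\R^d)$ has pure point spectrum.
\end{corollary}

We now describe the proof, which departs from \cite{GP} at three points.

\emph{Spatial regularity is not carried through the iteration.} If $U=\Psi^{-1}$, then $X=U-\Id$ has to satisfy
\begin{equation}\label{ell}
(T+\eps V)X=X(T+\eps W)-i\om\cdot\nabla_\vp X+\eps(W-V).
\end{equation}
This is an elliptic equation for $X$, because the derivative in $\vp$ is controlled by Cauchy's inequality. A bound for $X$ with values in $L^2$ therefore improves itself, two derivatives at a time. It suffices to iterate with the plain bound $\|P_jVP_l\|\le C(jl)^{-\beta}$. The off-diagonal weights of \cite{GP} disappear, together with their product inequalities and the iterated commutator estimates needed to verify them for $V$.

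\emph{The size of the blocks plays no role in inverting the homological operator.} On each block this is a Sylvester operator $Y\mapsto AY-YB$. A one-line integral formula of Bhatia, Davis and McIntosh \cite{BDM} (see also \cite{BR}) bounds its inverse independently of the dimension. This replaces the case analysis, adapted from \cite{DS}, of \cite[Lemma 4.3]{GP} and its refinement in \cite{LW2}. We also solve the equation exactly, with no Fourier truncation.

\emph{The eigenfunction estimate is elementary.} Any power decay of the $L^p$ norms of the eigenfunctions is enough. We obtain one from Mehler's formula, so the sharp bounds of Koch and Tataru \cite{KT} are not needed.

Much of the rest is borrowed. The pair of block norms in Section \ref{sec:red} is modeled on that of \cite{GT} and on the case $s=0$ of \cite{GP}. Norms without off-diagonal weights also appear in \cite{LW2}, where the conjugacy is estimated on $\Hs^{r}$, $0\le r\le1$, with no smoothing. The separation of low and high blocks in the measure estimate follows \cite{GP}. Sylvester's equation occurs in earlier work on Floquet Hamiltonians with multiple eigenvalues \cite{DLSV1,DLSV2}. Writing $P_j$ as a time integral of the propagator is a known device, see \cite{KT,JLR}, and we split that integral as in the Stein--Tomas argument.

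\section{Reducibility theorem.}\label{sec:red}

\subsection{Setting}
Fix $\beta>0$ and write $\jb{z}=1+|z|$.

\medskip
\noindent{\bf Parameter.} For a function $F$ from $\Om\subset\D$ to a normed space, $\|F\|_\Om$ is the sum of its supremum norm and its Lipschitz constant. This norm is submultiplicative.

\medskip
\noindent{\bf Infinite matrices.} A \emph{matrix} is a series $A=\sum_{k\in\Z^n}\hat A(k)e^{ik\cdot\vp}$, where $\hat A(k)$ is a family of blocks $\hat A_{jl}(k):\Om\to\Lo(E_l,E_j)$. Blocks carry the operator norm. For $\sigma>0$ let $\M(\sigma,\Om)\supset\M^+(\sigma,\Om)$ be the Banach spaces with norms
\begin{align*}
|A|_{\sigma,\Om}&=\sum_ke^{\sigma|k|}\sup_{j,l}\,(jl)^\beta\|\hat A_{jl}(k)\|_\Om,\\
|A|^+_{\sigma,\Om}&=\sum_ke^{\sigma|k|}\sup_{j,l}\,\jb{j-l}(jl)^\beta\|\hat A_{jl}(k)\|_\Om .
\end{align*}
We omit the subscripts when they are clear. The adjoint $A^*$ has blocks $\hat A_{lj}(-k)^*$. The following lemma is proved in Appendix \ref{appA}.

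\begin{lemma}\label{product}
There is $C=C(\beta)$ such that, for $A\in\M(\sigma,\Om)$ and $S,S'\in\M^+(\sigma,\Om)$:
\begin{itemize}
\item[(i)] $|AS|+|SA|\le C|A|\,|S|^+$ and $|SS'|^+\le C|S|^+|S'|^+$, the sums defining these products being absolutely convergent;
\item[(ii)] for each $\om\in\Om$, $S$ is an analytic map from $\T^n_\sigma$ to $\Lo(\Hs^{-2\beta},\Hs^0)$, bounded by $C|S|^+$.
\end{itemize}
\end{lemma}

Thus $\M^+$ is a Banach algebra (up to an equivalent norm), to which we adjoin $\Id$, and $\M$ is a bimodule over it. We put
$$\Tc A=i\om\cdot\nabla_\vp A+[T,A].$$
This operation multiplies the block $\hat A_{jl}(k)$ by $j-l-k\cdot\om$. It maps $\M^+(\sigma,\Om)$ to $\M(\sigma',\Om)$ for $\sigma'<\sigma$, and it obeys Leibniz's rule on $\M^+$.

\medskip
\noindent{\bf Normal form.} Let $\Pi A$ be obtained from $A$ by keeping only the blocks with $k=0$ and $j=l$. A matrix $N$ is in \emph{normal form} if $N=\Pi N=N^*$. We then write $N_j$ for its diagonal blocks and $|N|_\Om$ for its norm, which does not depend on $\sigma$.

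\subsection{The reducibility theorem}
Set
$$a=\frac{\beta}{d+\beta}.$$

\begin{theorem}\label{thm:main}
Let $0<\sigma'<\sigma$. There are $c,C>0$, depending only on $d,n,\beta,\sigma,\sigma',\D$, such that the following holds. Let $0<\gamma\le1$, and let $Q=Q^*$ satisfy $\nu:=|Q|_{\sigma,\D}\le c\gamma^2$. Then there exist a Borel set $\D'\subset\D$, a normal form $N$ on $\D'$, and $U\in\Id+\M^+(\sigma',\D')$ with $U^*U=UU^*=\Id$, such that
\begin{equation}\label{conj}
\Tc U+QU=UN
\end{equation}
and
$$\meas(\D\setminus\D')\le C\gamma^a,\quad |U-\Id|^+_{\sigma',\D'}\le C\gamma^{-2}\nu,\quad |N-\Pi Q|_{\D'}\le C\gamma^{-2}\nu^2 .$$
\end{theorem}

The proof is given in Section \ref{sec:kam}. This statement takes the place of the abstract theorem of \cite[Section 2]{GP}, which allows more general eigenvalues and which we neither use nor reprove.

\section{Application to the harmonic oscillator on $\R^d$}

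\subsection{Verification of the hypothesis}
Since $s\ge0$ and $s>d/2-2$, we can choose $q\in[2,\infty)$ with $d/2-s\le d/q<2$. By Sobolev's inequality, $\Hs^s\subset L^q$. Define $p$ and $\beta$ by
$$\frac2p+\frac1q=1,\qquad\beta=\frac{2q-d}{12q^2}.$$
Then $2\beta<2-d/q$, and so
\begin{equation}\label{beta}
0<2\beta<\min\{1,\ s+2-d/2\}.
\end{equation}

\begin{lemma}\label{eigen}
$\|P_j\|_{L^2\to L^p}\le Cj^{-\beta}$.
\end{lemma}

\begin{proof}
The spectrum of $j-T$ consists of even integers, so
$$P_j=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{it(j-T)}\,dt .$$
By Mehler's formula (see \cite{Th}), for $0<\pm t<\pi/2$ the kernel of $e^{it(j-T)}$ is $c_\pm|\sin2t|^{-d/2}e^{i\psi(t)}$, where $c_\pm$ depends only on $d$ and
$$\psi(t)=jt+\tfrac14|x-y|^2\cot t-\tfrac14|x+y|^2\tan t .$$
We have $\psi'=j-g$ with $g=\frac{|x-y|^2}{4\sin^2t}+\frac{|x+y|^2}{4\cos^2t}$, and differentiation gives $g''\ge2g\ge0$. Let $I$ be an interval in $(0,\pi/2)$ or in $(-\pi/2,0)$. By convexity of $g$, it splits into at most four intervals, on each of which either $\psi'$ is monotone and at least $j/2$, or $|\psi'''|\ge j$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} bounds $|\int e^{i\psi}|$ by $Cj^{-1}$ in the first case and by $Cj^{-1/3}$ in the second. Hence $|\int_Ie^{i\psi}|\le Cj^{-1/3}$, uniformly in $x,y,I$.

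Let $0<\theta\le1$ and write $P_j=P'+P''$, where $P'$ is the contribution of the set $|\sin2t|<\theta$. By the Riesz--Thorin theorem, $\|e^{-itT}\|_{L^{p'}\to L^p}\le C|\sin2t|^{-d/(2q)}$. As $d<2q$,
$$\|P'\|_{L^{p'}\to L^p}\le C\theta^{1-d/(2q)} .$$
On the two remaining intervals, $|\sin 2t|^{-d/2}$ has supremum and total variation at most $2\theta^{-d/2}$. An integration by parts shows that the kernel of $P''$ is bounded by $C\theta^{-d/2}j^{-1/3}$. Since $\|P''\|_{L^2\to L^2}\le1$, interpolation gives
$$\|P''\|_{L^{p'}\to L^p}\le C\theta^{-d/(2q)}j^{-1/(3q)} .$$
With $\theta=j^{-1/(3q)}$ we get $\|P_j\|^2_{L^2\to L^p}=\|P_j\|_{L^{p'}\to L^p}\le Cj^{-2\beta}$.
\end{proof}

We shall use two standard facts about the ordinary Sobolev spaces $H^r$. For $r\ge0$, the norm $\|u\|_r$ is equivalent to $\|u\|_{H^r}+\|\jb x^ru\|_{L^2}$ (see \cite{YZ}). If $0\le r\le\min(r_1,r_2)$ and $r_1+r_2-r>d/2$, multiplication is continuous from $H^{r_1}\times H^{r_2}$ to $H^r$ (see \cite[Theorem 5.1]{BH}).

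\begin{lemma}\label{mult}
Let $f\in\Hs^s$, acting by multiplication. Then
\begin{itemize}
\item[(i)] $\|P_jfP_l\|\le C(jl)^{-\beta}\|f\|_s$;
\item[(ii)] $\|fu\|_r\le C\|f\|_s\|u\|_{r+2-2\beta}$ for $0\le r\le s$;
\item[(iii)] $\|fu\|_r\le C\|f\|_s\|u\|_{r+2}$ for $-2\le r\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from Lemma \ref{eigen} and $|\int fu\bar v|\le\|f\|_{L^q}\|u\|_{L^p}\|v\|_{L^p}$. By \eqref{beta}, the product rule bounds $\|fu\|_{H^r}$ by the right side of (ii). In addition $\Hs^{s+2-2\beta}\subset L^\infty$, so $\|\jb x^sfu\|_{L^2}\le C\|f\|_s\|u\|_{s+2-2\beta}$. This proves (ii) for $r=0$ and $r=s$, and we interpolate. Finally (iii) holds for $0\le r\le s$ by (ii), for $r=-2$ by duality, and in between by interpolation.
\end{proof}

\begin{remark}\label{rem:beta}
From now on we use nothing about $\beta$ except \eqref{beta} and Lemma \ref{eigen}. By \cite[Corollary 3.2]{KT} and H\"older's inequality, that lemma holds for every
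$$0<\beta<\min\Big\{\frac1{4q},\frac{2q-d}{12q}\Big\},$$
and these numbers satisfy \eqref{beta}. So Theorem \ref{thm:LS} holds for them too, with the same proof. The statement in \cite{GP} does not specify $\beta$. The estimates there give $1/24$ for $d=1$ and at most $1/(4d+12)$ for $d\ge2$. Under the hypotheses of \cite{GP} these values lie in the range above: take $q=2$ if $d\le2$ and $q=(d+3)/2$ if $d\ge3$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:LS} and Corollary \ref{cor}}
Constants in this subsection are independent of $\eps$ and $\om$. Put
$$\delta_0=a/10,\qquad\gamma=\eps^{2\delta/a},\qquad\eta=\eps\gamma^{-2}=\eps^{1-\frac25\delta/\delta_0}.$$
Then $\eps\le\eta\le\eps^{3/5}$.

\medskip
\noindent\emph{Step 1: reduction in $L^2$.}
By analyticity, $\|\hat V(k)\|_s\le Ce^{-15\sigma|k|/16}$. By Lemma \ref{mult}(i), the Hermitian matrix $Q$ with blocks $\eps P_j\hat V(k)P_l$ satisfies $|Q|_{7\sigma/8,\D}\le C\eps$. For small $\eps$ we may apply Theorem \ref{thm:main} with the widths $7\sigma/8$ and $3\sigma/4$. Set $\D_\eps=\D'$, $W=N/\eps$ and $X=U-\Id$. We have
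$$\meas(\D\setminus\D_\eps)\le C\eps^{2\delta}\le\eps^\delta ,$$
and the left side of \eqref{estW} is at most $C\eta\le\eps^{1/2}$. This proves (ii), and shows that $\|W\|_{\Lo(\Hs^r)}\le C$.

\medskip
\noindent\emph{Step 2: elliptic regularity.}
Fix $\om\in\D_\eps$. Call $r$ \emph{good} if, on each strip $\T^n_{\sigma''}$ with $\sigma''<3\sigma/4$, the map $X$ is analytic with values in $\Lo(\Hs^{r-2\beta},\Hs^r)$ and bounded by $C(r,\sigma'')\eta$. By Lemma \ref{product}(ii), $0$ is good. By interpolation the good numbers form an interval; recall that a bounded operator function with analytic blocks is analytic.

By \eqref{conj}, the two sides of \eqref{ell} have the same blocks. Both are bounded from $\Hs^{2-2\beta}$ to $\Hs^{-2}$, so they agree as operators. By Lemma \ref{mult}(iii) and a Neumann series, for small $\eps$ the operator
$$T+\eps V(\vp):\Hs^{r+2}\to\Hs^r,\qquad-2\le r\le s,\quad\vp\in\T^n_{3\sigma/4},$$
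has an inverse of norm at most $2$, analytic in $\vp$.

Suppose that $r\in[0,s]$ is good, and let $F$ be the right side of \eqref{ell}. On each strip $\T^n_{\sigma''}$ as above, $F$ is analytic and
$$\|F\|_{\Lo(\Hs^{r+2-2\beta},\Hs^r)}\le C\eta .$$
Indeed, the first term is controlled because $T+\eps W$ maps $\Hs^{r+2-2\beta}$ to $\Hs^{r-2\beta}$. For the second we use Cauchy's inequality on a slightly wider strip, and for the third Lemma \ref{mult}(ii). Now let $u\in\Hs^{r+2-2\beta}$. The equation $(T+\eps V)w=Fu$ has a solution in $\Hs^{r+2}$, and its only solution in $\Hs^0$ is $Xu$. Hence $X=(T+\eps V)^{-1}F$, and $r+2$ is good.

After finitely many steps we find that every $r\in[0,s+2]$ is good. Interpolation between the endpoints makes the constant uniform in $r$.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $0\le s'\le s+1$ and $\vp\in\T^n_{\sigma/2}$. Since $s'+2\beta$ is good, $X(\vp)$ maps $\Hs^{s'}$ to $\Hs^{s'+2\beta}$ with norm at most $C\eta\le1/2$. Thus $\Psi=U^{-1}$ exists on $\Hs^{s'}$, is analytic, and has norm at most $2$. We have $\Psi^{-1}-\Id=X$ and $\Psi-\Id=-X\Psi$, and $2C\eta\le\eps^{1-\delta/\delta_0}$ for small $\eps$. This gives \eqref{estPsi}. For real $\vp$ we have $\Psi=U^*$, which completes (i).

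For real $\vp$, the operators $U$ and $\Psi$ depend smoothly on $\vp$ in $\Lo(\Hs^1)$ and, by duality, in $\Lo(\Hs^{-1})$. Equation \eqref{conj} therefore holds in $\Lo(\Hs^1,\Hs^{-1})$ in the form
$$i\om\cdot\nabla_\vp U+(T+\eps V)U=U(T+\eps W).$$
For $u=U(\om t)v$ this says that
$$\big(i\partial_t+T+\eps V(\om t)\big)u=U(\om t)(i\partial_t+T+\eps W)v ,$$
which is (iii). Theorem \ref{thm:LS} is proved.\qed

\medskip
We turn to Corollary \ref{cor}. By (iii), the solution is
$$u(t)=U(\om t)e^{it(T+\eps W)}\Psi(0)u_0 .$$
The group in the middle acts unitarily on each $E_j$. So it is isometric on $\Hs^{s'}$, and its orbits are uniform limits of trigonometric polynomials. With \eqref{estPsi} this proves the assertions on $u$. Next, let $f$ run through an orthonormal eigenbasis of $T+\eps W$ taken in the spaces $E_j$, and let $k\in\Z^n$. The functions $e^{ik\cdot\vp}U(\vp)f$ form a complete orthogonal system. They lie in $C^1(\T^n;\Hs^2)$ by Step 2, and they are eigenfunctions of $K$. Hence $K$ is essentially self-adjoint on that space and has pure point spectrum.\qed

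\section{Proof of Theorem \ref{thm:main}}\label{sec:kam}

\subsection{General strategy}
Given a normal form $N$ and a small Hermitian matrix $Q$, we conjugate by $e^S$, where $S^*=-S$ and
\begin{equation}\label{homo}
\Tc S+[N,S]=\Pi Q-Q .
\end{equation}
This replaces $N$ by $N+\Pi Q$, and $Q$ by a quadratically small matrix. We then repeat. Throughout, $\tau=(2d+n+1)/a$.

\subsection{Homological equation}
The next lemma comes from \cite{BDM}. Its proof is recalled in Appendix \ref{appB}.

\begin{lemma}\label{sylv}
Let $A$ and $B$ be Hermitian operators on two finite dimensional Hilbert spaces, whose spectra are at distance at least $\kappa>0$. Then $Y\mapsto AY-YB$ is invertible. With respect to the operator norm, its inverse is bounded by $C/\kappa$, where $C$ is an absolute constant.
\end{lemma}

\begin{proposition}\label{prop:homo}
Let $\Om\subset\D$ be a Borel set, $N$ a normal form with $|N|_\Om\le1/4$, and $0<\gamma\le1$. There is a Borel set $\Om'\subset\Om$ with $\meas(\Om\setminus\Om')\le C\gamma^a$ on which, for every $Q=Q^*\in\M(\sigma,\Om)$, equation \eqref{homo} has a solution $S=-S^*$ satisfying
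\begin{equation}\label{estS}
|S|^+_{\sigma-\rho,\Om'}\le C\gamma^{-2}\rho^{-2\tau-2}|Q|_{\sigma,\Om},\qquad0<\rho<\min(1,\sigma).
\end{equation}
The constant $C$ depends only on $d,n,\beta,\D$.
\end{proposition}

\begin{proof}
\emph{The set $\Om'$.} List the eigenvalues of each $N_j(\om)$ in increasing order. By the min-max principle, each of them is bounded by $j^{-2\beta}/4$ and is $\frac14$-Lipschitz in $\om$. For $k\ne0$ put $\kappa_k=\gamma\jb k^{-\tau}$. Let $R_k$ be the set of $\om\in\Om$ such that
\begin{equation}\label{res}
|j-l-k\cdot\om+\mu(\om)-\mu'(\om)|<\kappa_k
\end{equation}
for some $j,l$ and some eigenvalues $\mu$ of $N_j$ and $\mu'$ of $N_l$. This set is relatively open, and \eqref{res} forces $|j-l|\le C|k|$. Let $J\ge1$.

If $\min(j,l)>J$, then \eqref{res} implies $\dist(k\cdot\om,\Z)<\kappa_k+J^{-2\beta}$. The points of $\D$ with this property have measure at most $C(\kappa_k+J^{-2\beta})$.

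If $\min(j,l)\le J$, then $j,l\le C|k|J$, which leaves at most $C(|k|J)^{2d}$ pairs $(\mu,\mu')$. Fix one. On a line parallel to $k$, the function in \eqref{res} has difference quotients of modulus at least $|k|-1/2\ge1/2$. So on this line \eqref{res} holds only on a set of diameter at most $4\kappa_k$. By Fubini's theorem the pair contributes a measure at most $C\kappa_k$.

Taking $J=\kappa_k^{-1/(2d+2\beta)}$ we obtain
$$\meas R_k\le C|k|^{2d}\big(J^{2d}\kappa_k+J^{-2\beta}\big)\le C|k|^{2d}\kappa_k^a\le C\gamma^a|k|^{-n-1}.$$
We set $\Om'=\Om\setminus\bigcup_{k\ne0}R_k$.

\smallskip
\emph{The solution.} We take $\Pi S=0$. For $k\ne0$ or $j\ne l$, equation \eqref{homo} for the block $Y=\hat S_{jl}(k)$ reads
\begin{equation}\label{block}
L(\om)Y:=(j-l-k\cdot\om)Y+N_jY-YN_l=-\hat Q_{jl}(k).
\end{equation}
On $\Om'$ the spectra of $j-l-k\cdot\om+N_j$ and $N_l$ are at distance at least $\gamma\jb k^{-\tau}$; for $k=0$ this is because $|j-l|\ge2$. Lemma \ref{sylv} gives $\|L(\om)^{-1}\|\le C\gamma^{-1}\jb k^\tau$. The Lipschitz constant of $L$ is at most $\jb k$, and
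$$L(\om)^{-1}-L(\om')^{-1}=L(\om)^{-1}\big(L(\om')-L(\om)\big)L(\om')^{-1}.$$
Hence $\|Y\|_{\Om'}\le C\gamma^{-2}\jb k^{2\tau+1}\|\hat Q_{jl}(k)\|_{\Om}$. Reading off $(j-l)Y$ from \eqref{block}, we get
$$\jb{j-l}\|Y\|_{\Om'}\le\|\hat Q_{jl}(k)\|_\Om+C\jb k\|Y\|_{\Om'}\le C\gamma^{-2}\jb k^{2\tau+2}\|\hat Q_{jl}(k)\|_\Om .$$
Since $\jb k^{2\tau+2}e^{-\rho|k|}\le C\rho^{-2\tau-2}$, this proves \eqref{estS}. Finally, $-S^*$ also solves \eqref{homo} and $\Pi S^*=0$, so $S=-S^*$ by uniqueness.
\end{proof}

\subsection{The KAM step}
Let $S$ be as in Proposition \ref{prop:homo}, and assume $|S|^+_{\sigma-\rho,\Om'}\le1$. Put $R=\Pi Q-Q$. The map $\Tc+[N,\cdot\,]$ is a derivation which sends $S$ to $R$ and acts continuously on each block. Applying it term by term to the exponential series gives
$$\Tc e^S+[N,e^S]=e^S\int_0^1e^{-tS}Re^{tS}\,dt .$$
Consequently
\begin{equation}\label{step}
\Tc e^S+(N+Q)e^S=e^S(N+\Pi Q+Q_+),
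\end{equation}
where
$$Q_+=\big(e^{-S}Qe^S-Q\big)+\int_0^1\big(e^{-tS}Re^{tS}-R\big)\,dt .$$
The matrix $Q_+$ is Hermitian. By Lemma \ref{product}(i), $|e^{tS}-\Id|^+\le C|S|^+$ for $|t|\le1$, and so
\begin{equation}\label{estQ}
|Q_+|_{\sigma-\rho,\Om'}\le C|S|^+_{\sigma-\rho,\Om'}|Q|_{\sigma,\Om}.
\end{equation}

\subsection{Iterative lemma}
Start from $N^{(0)}=0$, $Q_0=Q$, $\Om_0=\D$ and $\sigma_0=\sigma$, and put
$$\gamma_m=2^{-m}\gamma,\qquad\rho_m=2^{-m-1}\min(1,\sigma-\sigma'),\qquad\sigma_{m+1}=\sigma_m-\rho_m>\sigma'.$$
Step $m$ applies Proposition \ref{prop:homo} and \eqref{step} to $N^{(m)},Q_m,\Om_m,\sigma_m,\gamma_m,\rho_m$. It produces $\Om_{m+1}$, $S_m$, $N^{(m+1)}=N^{(m)}+\Pi Q_m$ and $Q_{m+1}=(Q_m)_+$. Write $\nu_m=|Q_m|_{\sigma_m,\Om_m}$ and $b=2^{2\tau+4}$.

\begin{lemma}\label{iter}
If $c$ is small enough, all the steps can be performed, and for $m\ge0$
$$\nu_m\le(2b)^{-m}\nu,\qquad|S_m|^+_{\sigma_{m+1},\Om_{m+1}}\le C2^{-m}\gamma^{-2}\nu,\qquad\nu_{m+1}\le C2^{-m}\gamma^{-2}\nu^2 .$$
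\end{lemma}

\begin{proof}
Suppose that the first inequality holds up to the index $m$. Then $|N^{(m)}|_{\Om_m}\le2\nu\le2c\le1/4$, so Proposition \ref{prop:homo} applies. It gives
$$|S_m|^+\le C\gamma^{-2}b^m\nu_m\le C2^{-m}\gamma^{-2}\nu\le Cc\le1 .$$
By \eqref{estQ}, $\nu_{m+1}\le C2^{-m}\gamma^{-2}\nu\,\nu_m$. This yields the third inequality, and also $\nu_{m+1}\le Cc\,\nu_m\le\nu_m/(2b)$. The constants do not depend on $m$ or $c$, so the induction closes.
\end{proof}

\subsection{Passage to the limit}
Let $\D'=\bigcap_m\Om_m$. Then
$$\meas(\D\setminus\D')\le C\sum_m\gamma_m^a\le C\gamma^a .$$
By Lemma \ref{iter}, $N^{(m)}$ converges to a normal form $N$ with
$$|N-\Pi Q|_{\D'}\le\sum_{m\ge1}\nu_m\le C\gamma^{-2}\nu^2 .$$
Also $\sum_m|S_m|^+\le C\gamma^{-2}\nu\le Cc$. So the unitary products $U_m=e^{S_0}\cdots e^{S_{m-1}}$ converge in $\Id+\M^+(\sigma',\D')$ to a unitary $U$ with $|U-\Id|^+\le C\gamma^{-2}\nu$. By \eqref{step}, Leibniz's rule and induction,
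$$\Tc U_m+QU_m=U_m\big(N^{(m)}+Q_m\big).$$
Letting $m\to\infty$ in each block gives \eqref{conj}, and Theorem \ref{thm:main} follows.\qed

\appendix

\section{Proof of Lemma \ref{product}}\label{appA}
Since $e^{\sigma|k+k'|}\le e^{\sigma|k|}e^{\sigma|k'|}$, it suffices to treat single Fourier modes.

(i) The sequence $(\jb h^{-1})_{h\in\Z}$ belongs to $\ell^t$ for every $t>1$. By H\"older's inequality,
$$\sup_l\sum_{m\ge1}m^{-2\beta}\jb{m-l}^{-1}\le C(\beta).$$
Therefore $\sum_m\|A_{jm}\|_\Om\|S_{ml}\|_\Om\le C(jl)^{-\beta}|A|\,|S|^+$, and likewise for $SA$. The bound on $SS'$ follows from these two, since $\jb{j-l}\le\jb{j-m}+\jb{m-l}$.

(ii) Let $x_l=l^{-\beta}\|P_lu\|$, so that $\|x\|_{\ell^2}=\|u\|_{-2\beta}$. Then
$$\|P_jSu\|\le|S|^+\,j^{-\beta}\sum_l\jb{j-l}^{-1}x_l .$$
By Young's inequality, the last sum has $\ell^t$ norm at most $C_t\|x\|_{\ell^2}$ for every $t>2$. If $1/2-1/t<\beta$, multiplication by $j^{-\beta}$ maps $\ell^t$ to $\ell^2$ by H\"older's inequality.\qed

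\section{Proof of Lemma \ref{sylv}}\label{appB}
By scaling we may assume $\kappa=1$. Fix a smooth function $g$ on $\R$ with $g(x)=1/x$ for $|x|\ge1$. As $g\in H^1(\R)$, we can write $g(x)=\int f(t)e^{itx}dt$ with $\jb tf\in L^2$, hence $f\in L^1$. Given $Z$, set
$$Y=\int_\R f(t)\,e^{itA}Ze^{-itB}\,dt .$$
Then $\|Y\|\le\|f\|_{L^1}\|Z\|$. In eigenbases of $A$ and $B$, the entry of $Y$ attached to eigenvalues $\lambda,\mu$ is that of $Z$ multiplied by $g(\lambda-\mu)=1/(\lambda-\mu)$. Thus $AY-YB=Z$, and the solution is unique because the dimension is finite.\qed

\end{document}
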